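\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}
\title[MEAN ERGODIC CONVERGENCE IN CALKIN ALGEBRAS]{MEAN ERGODIC CONVERGENCE IN THE CALKIN ALGEBRA OF AN ARBITRARY BANACH SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Boedihardjo--Johnson characterization of mean ergodic convergence in the Calkin algebra holds for every Banach space, and we extend it to poles of any order and to several operators. We also show that, without the bounded compact approximation property, its growth condition cannot be stated in terms of the measure of noncompactness.
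\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a Banach space over the real or the complex field. We write $B(X)$ and $K(X)$ for the bounded and the compact operators on $X$, and for $T\in B(X)$ we put
\[M_n(T):=\frac{1}{n+1}\sum_{j=0}^{n}T^j.\]
Norm convergence of these means is governed by the following theorem of Dunford \cite{Dunford}, Lin \cite{Lin}, and Mbekhta and Zem\'anek \cite{MZ}.

\begin{theorem}\label{classical}
If $m\geq1$ and $\|T^n\|/n\to0$, then $(M_n(T))_n$ is norm convergent exactly when the range of $(I-T)^m$ is closed.
\end{theorem}

Boedihardjo and Johnson \cite{BJ} found a counterpart of this result in the Calkin algebra $\cC:=B(X)/K(X)$. Denote the class of $T$ in $\cC$ by $\dot T$ and its norm by $\|T\|_e$. Subspaces are always closed, and $J_M:M\to X$ and $Q_M:X\to X/M$ are the canonical maps.

We call a subspace $M$ an {\it essential kernel} of $S\in B(X)$ if $SJ_M$ is compact and $\dim M_0/M<\infty$ whenever $M_0\supset M$ and $SJ_{M_0}$ is compact. In the language of \cite{BJ}, this is an essentially maximal subspace on which $S$ is compact. Dually, we call $N$ an {\it essential range} of $S$ if $Q_NS$ is compact and $\dim N/N_0<\infty$ whenever $N_0\subset N$ and $Q_{N_0}S$ is compact. For a finite family of operators the definitions are the same, with compactness required of every member. The space $X$ has the {\it bounded compact approximation property} (BCAP) if $I$ is the strong limit of a bounded net in $K(X)$.

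\begin{theorem}[{\cite[Theorem 1.3]{BJ}}]\label{old}
Assume that $X$ has the BCAP. If $m\geq1$ and $\|T^n\|_e/n\to0$, then $(M_n(\dot T))_n$ converges in $\cC$ exactly when $(I-T)^m$ has an essential kernel.
\end{theorem}

The proof in \cite{BJ} applies Theorem \ref{classical} in a Calkin representation $\dot T\mapsto\widehat T$, and the BCAP ensures that this representation is bounded below. That step is tied to the BCAP, which Chen \cite{Chen} characterized by means of Calkin representations. For general spaces, Berkani and \v{Z}ivkovi\'c-Zlatanovi\'c \cite[Theorem 3.7]{BZ} gave a different criterion under the same growth condition: $I-T+K$ must be B-Fredholm for some power compact $K$ that commutes with $T$ modulo $K(X)$. Their criterion asks for a decomposition of $T$, and does not decide whether an essential kernel is enough.

Our main result is that it is enough in every Banach space. We also obtain a dual criterion, and we determine the possible ranges of the limit projection, the question that motivated \cite{BJ}.

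\begin{theorem}\label{main}
Let $X$ be any real or complex Banach space, let $m\geq1$, and let $T\in B(X)$ satisfy $\|T^n\|_e/n\to0$. The following are equivalent.
\begin{enumerate}
\item $(M_n(\dot T))_n$ converges in the norm of $\cC$.
\item $(I-T)^m$ has an essential kernel.
\item $(I-T)^m$ has an essential range.
\end{enumerate}
If they hold and $p$ is the limit, then the essential kernels of $(I-T)^m$ are exactly the ranges of the projections $P\in B(X)$ with $\dot P=p$, and its essential ranges are exactly the kernels of these projections. In particular, all these subspaces are complemented.
\end{theorem}

The growth condition is itself a consequence of (1), since $\dot T^n/n=\frac{n+1}{n}M_n(\dot T)-M_{n-1}(\dot T)$.

We deduce Theorem \ref{main} from a result on poles. Say that $1$ is a {\it pole of order at most $k$} of $t\in\cC$ if there are $p,g\in\cC$ such that $t,p,g$ commute and
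\begin{equation}\label{pole}
p^2=p,\qquad(1-t)^kp=0,\qquad(1-t)g=1-p.
\end{equation}
For complex scalars this is the usual condition on the resolvent, with regular points allowed. For an operator $A:Z\to W$, the Hausdorff measure of noncompactness is
\[\|A\|_\chi:=\inf\{r>0:A\Ball(Z)\subset F+r\Ball(W)\text{ for some finite }F\subset W\},\]
where $\Ball(Z)$ is the closed unit ball. It never exceeds the essential norm.

\begin{theorem}\label{poles}
Let $X$ be any Banach space, $T\in B(X)$, $S=I-T$ and $1\leq k\leq m$. The following are equivalent.
\begin{enumerate}
\item $1$ is a pole of order at most $k$ of $\dot T$.
\item $S^k$ and $S^{k+1}$ have a common essential kernel and a common essential range.
\end{enumerate}
If $\liminf_n\|T^n\|_\chi/n^k=0$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(3)] $S^m$ has an essential kernel.
\item[(4)] $S^m$ has an essential range.
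\end{enumerate}
\end{theorem}

The first part needs no growth condition and parallels the classical description of poles by ascent and descent. The second part is a Calkin algebra analog of Burlando's ergodic theorem for poles of higher order \cite{Burlando}, and its hypotheses are sharp (Remark 1). The method also handles ergodic nets, in the spirit of Eberlein \cite{Eberlein}, for operators that need not commute.

\begin{theorem}\label{nets}
Let $X$ be any Banach space and $T_1,\dots,T_d\in B(X)$. Let $(A_\alpha)$ be a net in the affine hull of the semigroup generated by $I,T_1,\dots,T_d$ such that $\|(I-T_i)A_\alpha\|_e\to0$ and $\|A_\alpha(I-T_i)\|_e\to0$ for each $i$. Then $(\dot A_\alpha)$ converges in $\cC$ if and only if $\{I-T_1,\dots,I-T_d\}$ has an essential kernel, and if and only if this family has an essential range.
\end{theorem}

This applies, for instance, to two-sided F{\o}lner averages of a bounded representation of a finitely generated amenable group in $\cC$.

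In view of Theorem \ref{poles}, one might hope to make Theorem \ref{main} entirely geometric by assuming only $\|T^n\|_\chi/n\to0$. This is possible when $X$ has the BCAP, since $\|\cdot\|_\chi$ and $\|\cdot\|_e$ are then equivalent \cite{LS}. Astala and Tylli \cite{AT} showed that they can be inequivalent. We show that every failure of the BCAP leads to a failure of the geometric statement.

\begin{theorem}\label{example}
Let $Y$ be a Banach space without the BCAP. There is an $\ell_2$-sum $X$ of countably many isomorphic copies of $Y$ with the following property. Whenever $w_n\geq1$ and $w_n^{1/n}\to1$, there is $T\in B(X)$ such that $I-T$ is invertible, $\|T\|_\chi\leq1$, and $\|T^n\|_e\geq w_n$ for all large $n$.
\end{theorem}

Here $\{0\}$ is an essential kernel of $I-T$, but for $w_n=n^2$ the means $M_n(\dot T)$ are unbounded. The growth obtained is the fastest possible, because $\|T\|_\chi\leq1$ forces $\lim_n\|T^n\|_e^{1/n}\leq1$.

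The idea behind Theorem \ref{main} is to work with both norms on $\cC$, although the one induced by $\|\cdot\|_\chi$ may be incomplete. An essential kernel yields an inequality which makes the powers of a single suitable mean a Cauchy sequence for $\|\cdot\|_\chi$. By Nussbaum's formula the two norms give the same spectral radius, and this lets us correct one of these powers to an idempotent of $\cC$. The idempotent satisfies exact algebraic identities, from which convergence in the essential norm follows.

\section{Essential kernels and the measure of noncompactness}
In this section $X$ is infinite dimensional, as the results are trivial otherwise. We use the following known facts.
\begin{enumerate}
\item[(F1)] $\|\cdot\|_\chi$ is a seminorm that vanishes exactly on the compact operators, and $\|AB\|_\chi\leq\|A\|_\chi\|B\|_\chi$ \cite{LS}. Hence $|\dot A|:=\|A\|_\chi$ is a submultiplicative norm on $\cC$, dominated by the quotient norm $\|\cdot\|$.
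\item[(F2)] For $x\in\cC$ we have $\lim_n\|x^n\|^{1/n}=\lim_n|x^n|^{1/n}\leq|x|$ \cite{Nussbaum,LS}. The real case follows from the complex one, since complexifying an operator changes $\|\cdot\|_e$ and $\|\cdot\|_\chi$ by at most a constant factor.
\item[(F3)] An operator $G$ has finite dimensional kernel and closed range if it is compact on no infinite dimensional subspace. It has closed range of finite codimension if $Q_NG$ is compact for no subspace $N$ of infinite codimension. See \cite{LS} or \cite[Section 16]{Muller}.
\item[(F4)] A compact operator from a subspace into $\ell_\infty(\Gamma)$ has a compact extension, and a compact operator from $\ell_1(\Gamma)$ into a quotient space has a compact lifting. (Apply the fact that compact subsets of a quotient lift to compact sets, to the coordinate functionals of the operator in the first case and to the images of the unit vectors in the second.)
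\item[(F5)] Every idempotent of $\cC$ is the class of a projection on $X$ \cite[Lemma 2.6]{BJ}.
\end{enumerate}

For a family $\cS=\{S_1,\dots,S_d\}\subset B(X)$ we write
\[s_i:=\dot S_i,\qquad L:=\sum_i\cC s_i,\qquad R:=\sum_is_i\cC.\]
The first step in part (a) below, a compact extension into $\ell_\infty(\Gamma)$, is taken from the proof of \cite[Proposition 2.5]{BJ}.

\begin{proposition}\label{ineq}
{\rm(a)} If $M$ is an essential kernel of $\cS$, there is $C>0$ such that
\[\|AB\|_\chi\leq C\|A\|_\chi\sum_i\|S_iB\|_\chi\]
for all operators $B:Z\to X$ and $A:X\to W$ with $AJ_M$ compact.

{\rm(b)} If $N$ is an essential range of $\cS$, there is $C>0$ such that
\[\|BA\|_\chi\leq C\|A\|_\chi\sum_i\|BS_i\|_\chi\]
for all operators $B:X\to Z$ and $A:W\to X$ with $Q_NA$ compact.
\end{proposition}
\begin{proof}
Give $X^d$ the $\ell_1$-sum norm.

(a) Let $S:X\to\ell_\infty(\Gamma)$ be the map $x\mapsto(S_ix)_i$ followed by an isometric embedding of $X^d$. By (F4) there is a compact $K:X\to\ell_\infty(\Gamma)$ that agrees with $S$ on $M$, so $S-K=GQ_M$ for some operator $G$. If $G$ is compact on a subspace $V$ of $X/M$, then every $S_i$ is compact on $Q_M^{-1}V$, and so $\dim V<\infty$. By (F3) there is a projection $\Pi$ on $X/M$ with finite dimensional kernel such that $G$ is bounded below on the range of $\Pi$, say by $c>0$. If $G\Pi Q_MB\Ball(Z)$ is covered by finitely many balls of radius $r$, then $\Pi Q_MB\Ball(Z)$ is a finite union of sets of diameter at most $2r/c$. Since $G\Pi Q_M-S$ is compact,
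\[\|Q_MB\|_\chi=\|\Pi Q_MB\|_\chi\leq\frac2c\|SB\|_\chi\leq\frac2c\sum_i\|S_iB\|_\chi.\]
Now let $r>\|Q_MB\|_\chi$. Then $B\Ball(Z)\subset F+E+r\Ball(X)$ with $F$ finite and $E$ a bounded subset of $M$. The set $A(F+E)$ is relatively compact, so $\|AB\|_\chi\leq r\|A\|_\chi$. This proves (a).

(b) Let $S:\ell_1(\Gamma)\to X$ be an operator carrying the unit ball of $\ell_1(\Gamma)$ onto $\Ball(X^d)$, followed by $(x_i)_i\mapsto\sum_iS_ix_i$. By (F4) there is a compact $K:\ell_1(\Gamma)\to X$ such that $G:=S-K$ takes values in $N$. If $N_0\subset N$ and $Q_{N_0}G$ is compact, then every $Q_{N_0}S_i$ is compact, and so $\dim N/N_0<\infty$. By (F3), the range of $G$ is closed and of finite codimension in $N$. The open mapping theorem gives $c>0$ and a compact set $D$ with $\Ball(N)\subset cG\Ball(\ell_1(\Gamma))+D$. Hence
\[\|BJ_N\|_\chi\leq c\|BS\|_\chi\leq c\sum_i\|BS_i\|_\chi.\]
Now let $r>\|A\|_\chi$ and $\epsilon>0$. As $Q_NA$ is compact, $A\Ball(W)$ is a finite union of sets of diameter at most $2r$ whose images in $X/N$ have diameter less than $\epsilon$. Choosing one point from each set, we find a finite $F$ with
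\[A\Ball(W)\subset F+(2r+\epsilon)\Ball(N)+\epsilon\Ball(X).\]
Thus $\|BA\|_\chi\leq(2r+\epsilon)\|BJ_N\|_\chi+\epsilon\|B\|$, and (b) follows.
\end{proof}

\begin{lemma}\label{perturb}
Let $P$ be a projection on $X$ and $M$ a subspace such that $(I-P)J_M$ and $Q_MP$ are compact. Then there is a projection $P'$ onto $M$ with $P'-P$ compact.
\end{lemma}
\begin{proof}
Let $U:M\to PX$ be the restriction of $P$. It differs from the inclusion by a compact operator, so by (F3) it has finite dimensional kernel and closed range. The surjection $X\to PX/UM$, $x\mapsto Px+UM$, vanishes on $M$, so it has the form $GQ_M$. It also equals $GQ_MP$, which is compact. Hence $\dim PX/UM<\infty$ and $U$ is Fredholm.

Choose $V:PX\to M$ such that $I_M-VU$ and $UV-I_{PX}$ have finite rank, and extend $I_M-VU$ to a finite rank operator $F:X\to M$. Then $P':=VP+F$ maps $X$ into $M$ and is the identity on $M$. Moreover,
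\[P'-P=F+(I-P)J_MVP+(UV-I_{PX})P\]
is compact.
\end{proof}

\begin{proposition}\label{ranges}
Let $p\in\cC$ be an idempotent such that $s_ip=ps_i=0$ for all $i$ and $1-p\in\overline L\cap\overline R$, the closures being taken in the quotient norm. Then $\cS$ has essential kernels and essential ranges. They are, respectively, exactly the ranges and the kernels of the projections $P$ with $\dot P=p$.
\end{proposition}
\begin{proof}
Such projections exist by (F5); let $P$ be one of them. Since $1-p\in\overline L\cap\overline R$, for any subspaces $M$ and $N$,
\begin{equation}\label{transfer}
\begin{split}
&(I-P)J_M\text{ is compact if every $S_iJ_M$ is compact},\\
&Q_N(I-P)\text{ is compact if every $Q_NS_i$ is compact}.
\end{split}
\end{equation}
Each $S_i$ is compact on $PX$. If each $S_i$ is compact on $M_0\supset PX$, then so is $I-P$, which is the identity on $M_0\cap\ker P\cong M_0/PX$. This space is therefore finite dimensional, and $PX$ is an essential kernel. Similarly, each $Q_{\ker P}S_i=Q_{\ker P}PS_i$ is compact. If $N_0\subset\ker P$ and each $Q_{N_0}S_i$ is compact, then $Q_{N_0}(I-P)$ is a compact operator onto $(\ker P)/N_0$. So $\ker P$ is an essential range.

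Conversely, let $M$ be an essential kernel. Proposition \ref{ineq}(a) with $A=Q_M$ and $B=P$ shows that $Q_MP$ is compact. By \eqref{transfer} and Lemma \ref{perturb}, $M$ is the range of a projection in the class $p$. If $N$ is an essential range, Proposition \ref{ineq}(b) with $A=J_N$ and $B=P$ shows that $PJ_N$ is compact. By \eqref{transfer} and Lemma \ref{perturb}, applied to $I-P$, the space $N$ is the range of a projection in the class $1-p$, hence the kernel of one in the class $p$.
\end{proof}

The next lemma is what replaces the BCAP. Its proof uses the standard binomial series for correcting an approximate idempotent.

\begin{lemma}\label{idem}
Suppose that $\cS$ has an essential kernel. Let $C$ be as in Proposition \ref{ineq}{\rm(a)} and put $\rho(b):=\sum_i|s_ib|$. If $a\in1+L$ and $C\rho(a)<1$, then the closed unital subalgebra $\cA_a$ of $\cC$ generated by $a$ contains an idempotent $p$ such that
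\[1-p\in(1-a)\cA_a\qquad\text{and}\qquad s_ip=0\quad(1\leq i\leq d).\]
If $\cS$ has an essential range, the same is true with $C$ from Proposition \ref{ineq}{\rm(b)} and with $L$, $s_ib$, $s_ip$ replaced by $R$, $bs_i$, $ps_i$.
\end{lemma}
\begin{proof}
We prove the first statement; the second follows by reversing all products. Every element of $L$ is represented by an operator that is compact on the essential kernel, so
\begin{equation}\label{div}
|ub|\leq C|u|\rho(b),\qquad u\in L,\ b\in\cC.
\end{equation}
If $e\in1+L$, then $s_ie=s_i+s_i(e-1)\in L$. Taking $u=s_ie$ and summing over $i$ gives
\begin{equation}\label{submult}
\rho(eb)\leq C\rho(e)\rho(b),\qquad e\in1+L,\ b\in\cC.
\end{equation}
Put $\theta:=C\rho(a)<1$. Then $\rho(a^j)\leq\theta^j\rho(1)$, and \eqref{div} with $u=1-a$ gives
\[|a^j-a^{j+1}|\leq C|1-a|\rho(1)\theta^j.\]
So $(a^j)_j$ is a Cauchy sequence for $|\cdot|$. In particular it is $|\cdot|$-bounded, and $x_j:=a^j-a^{2j}$ satisfies $|x_j|\to0$.

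Consider only $j$ so large that $|x_j|<1/4$. By (F2), $\lim_l\|x_j^l\|^{1/l}<1/4$, so the series
\[h_j:=\frac12\sum_{l=1}^\infty\binom{2l}{l}x_j^l\]
converges absolutely {\it in the quotient norm}. Its sum lies in $x_j\cA_a$, and by the binomial series $(1+2h_j)^2(1-4x_j)=1$. Define
\[p_j:=a^j+(2a^j-1)h_j\in\cA_a.\]
Since $2p_j-1=(2a^j-1)(1+2h_j)$ and $(2a^j-1)^2=1-4x_j$, we have $(2p_j-1)^2=1$. Thus $p_j$ is an idempotent. Both $1-a^j$ and $x_j$ belong to $(1-a)\cA_a$, so $1-p_j\in(1-a)\cA_a\subset L$.

Finally, $|h_j|\leq\sum_{l\geq1}(4|x_j|)^l\to0$. Hence $|p_j-a^j|\to0$ and
\[\rho(p_j)\leq\rho(a^j)+\rho(1)|p_j-a^j|\to0.\]
On the other hand, \eqref{submult} gives $\rho(p_j)=\rho(p_j^2)\leq C\rho(p_j)^2$. Therefore $\rho(p_j)=0$ for large $j$. As $|\cdot|$ is a norm, $p=p_j$ has the required properties.
\end{proof}

\begin{proposition}\label{comm}
Let $S\in B(X)$, $m\geq1$, and let $\cA$ be a closed commutative unital subalgebra of $\cC$ containing $s:=\dot S$. Suppose that $S^m$ has an essential kernel or an essential range, and that
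\[\inf\{|s^ma|:a\in1+s\cA\}=0.\]
Then $\cA$ contains an idempotent $p$ with $s^mp=0$ and $1-p\in s\cA$.
\end{proposition}
\begin{proof}
In either case, Proposition \ref{ineq} for $\cS=\{S^m\}$ gives
\[|s^mab|\leq C|s^ma|\,|s^mb|,\qquad a,b\in\cA.\]
Choose $a\in1+s\cA$ with $C|s^ma|<1$. Then $|s^ma^j|\to0$. The element $b_j:=1-(1-a^j)^m$ belongs to $1+s^m\cA$. It is a linear combination of $a^j,a^{2j},\dots,a^{mj}$ with coefficients independent of $j$, so $|s^mb_j|\to0$. Apply Lemma \ref{idem} to $b_j$ for a large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
Write $t=\dot T$ and $s=1-t$. Let $\cA$ be a maximal commutative subalgebra of $\cC$ containing $t$. It is closed and unital, and contains the inverses of its invertible elements.

``(1)$\Rightarrow$(2), (3), (4)'': Let $p,g$ be as in \eqref{pole} and let $P$ be a projection with $\dot P=p$. For $j\geq k$ we have $s^jp=ps^j=0$ and $1-p=s^jg^j=g^js^j$. By Proposition \ref{ranges}, $PX$ is an essential kernel and $\ker P$ is an essential range of $S^j$ for every $j\geq k$.

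``(2)$\Rightarrow$(1)'': Apply Proposition \ref{ineq} with $\cS=\{S^{k+1}\}$ and $A=S^k$. We obtain $c>0$ such that
\begin{equation}\label{ascent}
\|S^kB\|_\chi\leq c\|S^{k+1}B\|_\chi,\qquad\|B'S^k\|_\chi\leq c\|B'S^{k+1}\|_\chi
\end{equation}
for all operators $B$ into $X$ and $B'$ on $X$ with values in any Banach space. Let $0<\lambda<1/c$. If $(\lambda I-S)J_Z$ is compact for a subspace $Z$, then so is $S^jJ_Z-\lambda^jJ_Z$ for every $j$. By \eqref{ascent},
\[\lambda^k\|J_Z\|_\chi\leq c\lambda^{k+1}\|J_Z\|_\chi,\]
so $J_Z$ is compact and $\dim Z<\infty$. In the same way, if $Q_Z(\lambda I-S)$ is compact, then $\dim X/Z<\infty$. By (F3), $\lambda I-S$ is Fredholm, that is, $\lambda-s$ is invertible.

Put $a_\lambda:=\lambda(\lambda-s)^{-1}=1+s(\lambda-s)^{-1}\in1+s\cA$. Since $sa_\lambda=\lambda(a_\lambda-1)$, \eqref{ascent} gives
\[|s^ka_\lambda|\leq c|s^{k+1}a_\lambda|\leq c\lambda(|s^ka_\lambda|+|s^k|).\]
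Thus $|s^ka_\lambda|\to0$ as $\lambda\to0$, and Proposition \ref{comm} with exponent $k$ yields (1).

``(3) or (4)$\Rightarrow$(1)'': For $n\geq k$, Taylor's formula defines a polynomial $q_n$ with $q_n(1)=1$ by
\[z^n=\sum_{j=0}^{k-1}\binom nj(z-1)^j+\binom nk(z-1)^kq_n(z).\]
Then $a_n:=q_n(t)\in1+s\cA$ and $|s^ka_n|\leq|t^n|/\binom nk+O(1/n)$. By the growth condition, $\liminf_n|s^ka_n|=0$. Since $m\geq k$, Proposition \ref{comm} applies and gives an idempotent $p\in\cA$ with $s^mp=0$ and $1-p\in s\cA$.

It remains to lower the exponent. Suppose that $j\geq k$ and $s^{j+1}p=0$. Then $s^jp(1-a_n)=0$, so
\[|s^jp|=|s^jpa_n|\leq|s^{j-k}p|\,|s^ka_n|\]
for every $n$. Hence $s^jp=0$. By downward induction $s^kp=0$, which proves (1).
\end{proof}

{\bf Remark 1.} In the second part of Theorem \ref{poles}, the growth condition cannot be relaxed to $\|T^n\|=O(n^k)$, and the restriction $k\leq m$ cannot be dropped. Let $D$ be multiplication by the variable on $H=L_2(0,1)$, and on $H^{m+1}$ put
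\[S(x_0,\dots,x_m):=(x_1,\dots,x_m,Dx_m),\qquad T:=I-S.\]
Then $S^mx=(x_m,Dx_m,\dots,D^mx_m)$, so $\{x:x_m=0\}$ is an essential kernel of $S^m$. The range of $S^m$ is closed and invariant, and on it $S$ is similar to $D$. Hence $\sup_n\|T^n(I-T)^m\|<\infty$, and summing $m$ times gives $\|T^n\|=O(n^m)$. However, $\lambda I-S$ is not Fredholm for $0<\lambda<1$, so $1$ is not a pole of $\dot T$ of any order.

\begin{proof}[Proof of Theorem \ref{main}]
Write $t=\dot T$ and $s=1-t$, so that
\begin{equation}\label{tele}
sM_n(t)=M_n(t)s=\frac{1-t^{n+1}}{n+1}\to0\quad\text{in the quotient norm.}
\end{equation}

``(1)$\Rightarrow$(2), (3)'': We begin as in \cite{BJ}. If $M_n(t)\to p$, then $sp=ps=0$ by \eqref{tele}. So $M_n(t)p=p$, and $p^2=p$. Since $1-M_n(t)$ is $s$ times a polynomial in $t$,
\[1-p=\lim_n(1-M_n(t))^m\in\overline{\cC s^m}\cap\overline{s^m\cC}.\]
Proposition \ref{ranges} for $\cS=\{(I-T)^m\}$ gives (2), (3) and the last assertions of the theorem.

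``(2) or (3)$\Rightarrow$(1)'': By Theorem \ref{poles} with $k=1$, there are $p,g\in\cC$ with $sp=0$ and $sg=1-p$. Then $M_n(t)p=p$, and by \eqref{tele},
\[M_n(t)-p=M_n(t)(1-p)=\frac{(1-t^{n+1})g}{n+1}\to0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nets}]
Put $S_i=I-T_i$ and $a_\alpha=\dot A_\alpha$. Telescoping shows that $1-\dot T_{i_1}\cdots\dot T_{i_r}\in L\cap R$ for every word, so $1-a_\alpha\in L\cap R$.

If $a_\alpha\to p$, then $s_ip=ps_i=0$. Hence $a_\alpha p=p$ and $p^2=p$. Also $1-p\in\overline L\cap\overline R$, so Proposition \ref{ranges} provides an essential kernel and an essential range.

Conversely, suppose that there is an essential kernel. Since $\rho(a_\alpha)\to0$, Lemma \ref{idem} applies to some $a_\beta$. It gives an idempotent $p$ with $s_ip=0$ and $1-p\in(1-a_\beta)\cC\subset R$. Write $1-p=\sum_is_ic_i$. As $1-a_\alpha\in L$, we have $a_\alpha p=p$, and so
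\[a_\alpha-p=a_\alpha(1-p)=\sum_ia_\alpha s_ic_i\to0.\]
For an essential range, reverse all products.
\end{proof}

\section{The growth condition without the BCAP}
In this section $Y$ is a Banach space without the BCAP. We renorm $Y$ by means of compact sets, a device used by Astala and Tylli \cite{AT} to separate $\|\cdot\|_\chi$ from $\|\cdot\|_e$, and arrange the renormings in long chains. We need the following standard reformulation of the failure of the BCAP (compare \cite{FJ}).

\begin{lemma}\label{bad}
For every $\lambda>0$ there is a compact absolutely convex set $D\subset\Ball(Y)$ such that $\sup_{y\in D}\|y-Ky\|>1/2$ for all $K\in K(Y)$ with $\|K\|\leq\lambda$.
\end{lemma}
\begin{proof}
Suppose that this fails for some $\lambda$, and let $F\subset\Ball(Y)$ be finite. Starting with $K_0=0$, we construct $K_j\in K(Y)$ with $\|K_j\|\leq2\lambda$ and $\|y-K_jy\|\leq2^{-j}$ for $y\in F$. Given $K_j$, let $D$ be the closed absolutely convex hull of
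\[(2\lambda)^{-1}K_j\Ball(Y)\ \cup\ 2^j(I-K_j)F.\]
This is a compact subset of $\Ball(Y)$, so there is $K\in K(Y)$ with $\|K\|\leq\lambda$ and $\|y-Ky\|\leq1/2$ on $D$. Put $K_{j+1}:=K+(I-K)K_j$. Then $\|K_{j+1}\|\leq2\lambda$ and $I-K_{j+1}=(I-K)(I-K_j)$, which completes the induction. It follows that $Y$ has the BCAP, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
For $k\geq1$ let $D_k$ be given by Lemma \ref{bad} for $\lambda=2^k+1$. For $0\leq j\leq k$ let $Y_{k,j}$ be $Y$ with the equivalent norm whose unit ball is
\[\operatorname{conv}\bigl(D_k\cup2^{-j}\Ball(Y)\bigr).\]
Thus $Y_{k,0}=Y$. The formal identities between these spaces have two properties.

First, $Y_{k,j}\to Y_{k,j-1}$ has norm at most $1$ and measure of noncompactness at most $1/2$, because $\Ball(Y_{k,j})\subset D_k+\frac12\Ball(Y_{k,j-1})$.

Second, $Y_{k,j}\to Y_{k,0}$ has essential norm at least $1/2$. Indeed, if a compact operator $K$ were within $1/2$ of it, then $\|y-Ky\|\leq1/2$ on $D_k$ and $\|I-K\|_{B(Y)}\leq2^{j-1}$, contrary to the choice of $D_k$.

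We will also use that, between finite $\ell_2$-sums,
\begin{equation}\label{sum}
\|A_1\oplus\dots\oplus A_l\|_\chi\leq\max_i\|A_i\|_\chi.
\end{equation}
To see this, let $r$ exceed the right side. Then $A_ix_i$ lies within $r\|x_i\|$ of $\|x_i\|F_i$ for a fixed finite set $F_i$, and each $[0,1]\cdot F_i$ is compact.

Now put
\[X_k:=(Y_{k,0}\oplus\dots\oplus Y_{k,k})_{\ell_2},\qquad X:=\Bigl(\bigoplus_{k\geq1}X_k\Bigr)_{\ell_2},\]
and define $N_k\in B(X_k)$ by $N_k(y_0,\dots,y_k):=(y_1,\dots,y_k,0)$. By the first property and \eqref{sum}, $\|N_k\|\leq1$ and $\|N_k\|_\chi\leq1/2$. Given $(w_n)$, set
\[\eta_k:=\min\bigl\{\tfrac12,\ (2(k+1)w_k)^{1/k}-1\bigr\},\qquad T_k:=-(1-\eta_k)I-2\eta_kN_k,\]
and $T:=\bigoplus_kT_k$. Note that $0<\eta_k\to0$.

We have $\|I+T\|\leq3\sup_k\eta_k<2$, so $I-T=2I-(I+T)$ is invertible. Also $\|T_k\|_\chi\leq1$ and $\|T_k\|\leq1+\eta_k$. Applying \eqref{sum} to $T_1,\dots,T_l$ and $\bigoplus_{k>l}T_k$ gives $\|T\|_\chi\leq1+\sup_{k>l}\eta_k$ for every $l$. Hence $\|T\|_\chi\leq1$.

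For $0\leq j\leq n$, the entry of $T^n$ from the summand $Y_{n,j}$ to the summand $Y_{n,0}$ is the formal identity multiplied by
\[(-1)^n\binom nj(1-\eta_n)^{n-j}(2\eta_n)^j.\]
The absolute values of these $n+1$ numbers add up to $(1+\eta_n)^n$. By the second property,
\[\|T^n\|_e\geq\frac{(1+\eta_n)^n}{2(n+1)},\]
and the right side equals $w_n$ for all large $n$.
\end{proof}

{\bf Remark 2.} Taking for $Y$ a subspace of $\ell_p$, $1<p<2$, without the compact approximation property \cite[Theorem 1.g.4]{LT}, we get a separable reflexive $X$. We may instead take the space of Figiel and Johnson \cite{FJ}, which has the approximation property but not the bounded one, and therefore fails the BCAP. Then $X$ has the approximation property.

{\bf Remark 3.} The operator $\widehat T$ of \cite{BJ} is induced by $T^*$ on the classes of weak$^*$ null nets in an ultrapower of $X^*$. If $T\Ball(X)\subset F+r\Ball(X)$ with $F$ finite, then $\|T^*x^*\|\leq\max_{y\in F}|x^*(y)|+r\|x^*\|$. Hence $\|\widehat T\|\leq\|T\|_\chi$. For the operator of Theorem \ref{example} with $w_n=n^2$, it follows that $\widehat T$ is a contraction and $M_n(\widehat T)\to0$, while
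\[\|M_n(\dot T)\|\geq\frac{\|T^{n+1}\|_e-1}{(n+1)\|I-T\|}\to\infty.\]
So the Calkin representation need not be bounded below, which was left open in \cite[Remark 1]{BJ} and can also be deduced from \cite{AT}. The example shows more: this representation need not detect mean ergodic convergence.

\end{document}
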